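\documentclass[oneside,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Ebar}{\overline{E}}
\newcommand{\HdR}{\mathrm{H}_{\mathrm{dR}}}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}

\title[Obstructing Tate classes with power sums]
{Obstructing Tate classes with power sums:\\ a short proof of the Costa--Sert\"oz bound}
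\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the full Tate conjecture, Costa and Sert\"oz bound the rank of the
algebraic classes on a smooth projective variety over a number field in terms of
the Hodge filtration and the crystalline Frobenius at one prime. We give a short,
unconditional proof of their bound. Newton's identities, applied to cycles on
powers of the variety, show that Frobenius permutes the classes of the Galois
conjugates of any subvariety. The rest is linear algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a number field $K$, and let
$\rho^r(X_{\Kbar})$ be the dimension of the $\Q$-span of the cohomology classes of
codimension $r$ subvarieties of $X_{\Kbar}$. For $r=1$ this is the geometric Picard
number. For a hypersurface of dimension $2r$ it is the middle Picard number.

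Costa and Sert\"oz~\cite{CS} give a practical algorithm for bounding
$\rho^r(X_{\Kbar})$ from above. At a good prime with residue field of order $q$, the
$p$-adic de~Rham cohomology of $X$ in degree $2r$ carries the operator
$\varphi=q^{-r}\Frob$. Let $\Phi_i$ be the $i$-th cyclotomic polynomial. Let $L_i$ be
the largest $\varphi$-stable subspace of $\ker\Phi_i(\varphi)$ contained in the $r$-th
step of the Hodge filtration. The theorem behind the algorithm,
\cite[Proposition~2.22]{CS}, is the inequality
\begin{equation}\label{eq:CS}
  \rho^r(X_{\Kbar})\le\sum_i\dim L_i .
\end{equation}
It is proved there under the full Tate conjecture for the reduction, that is, the Tate
conjecture together with non-degeneracy of the intersection pairing on algebraic classes.

The contribution of this note is a simpler proof of~\eqref{eq:CS}, which needs no
conjecture. It consists of Proposition~\ref{prop:permute} and Theorem~\ref{thm:main}.

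\subsection{Power sums as a substitute for field extensions}

The class of a cycle defined over $K$ is fixed by $\varphi$. The difficulty
in~\eqref{eq:CS} comes from subvarieties defined only over an extension of $K$.
We handle these by enlarging the variety and keeping the field. If $Z_1,\dots,Z_n$ are
the conjugates of such a subvariety, then the cycle
\[
  Z_1^m+\dots+Z_n^m\quad\text{on}\quad X^m=X\times\dots\times X
\]
is defined over $K$. So $\varphi$ fixes every power sum of the classes of the $Z_j$, and
therefore permutes these classes. It follows that the space of algebraic classes is
$\varphi$-stable and that $\varphi$ has finite order on it. Since this space also lies in
the $r$-th step of the Hodge filtration, \eqref{eq:CS} follows.

\subsection{Previous approaches}

Bounds for Picard numbers by reduction modulo primes were made practical by
van~Luijk~\cite{vL} and, through $p$-adic cohomology, by Abbott, Kedlaya and
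Roe~\cite{AKR}. Elsenhans and Jahnel~\cite{EJ} sharpened such bounds using the Galois
module structure. The spaces $L_i$, the inequality~\eqref{eq:CS}, and the idea of
obstructing each cyclotomic factor separately are due to Costa and Sert\"oz.

Their proof~\cite[\S\S2.3--2.4]{CS} passes to an extension of the residue field, where
Frobenius acts semilinearly, and lifts Frobenius to a decomposition group. It then
compares the cyclotomic decompositions of three spaces: the algebraic classes in
characteristic zero, those in characteristic $p$, and the Tate classes. The last two
decompositions are matched by an induction that uses the full Tate conjecture. Finally,
the obstruction map is made linear by twisting the scalars on its target. Here
Proposition~\ref{prop:permute} replaces all of these steps. The lifting theorem of Bloch,
Esnault and Kerz~\cite{BEK}, which is invoked in those sections, is not needed either.

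The stability of algebraic classes under $\varphi$ will not surprise specialists. It can
also be extracted from the semilinear action of the crystalline Weil group studied by
Ogus~\cite{Ogus} and Berthelot--Ogus~\cite[\S4]{BO}, together with the comparison of
cycle classes over ramified extensions~\cite{GM,CCM}. Our argument uses crystalline
cohomology only over the original unramified base, and involves no semilinear map or
Frobenius element of a Galois group. In exchange, it does not say \emph{which}
permutation $\varphi$ induces.

The principle that a group can be recovered from the tensors it fixes is classical; see
\cite[Proposition~3.1]{Deligne}, and \cite[\S6]{DM} for Galois groups and Artin motives.
Proposition~\ref{prop:permute} is an elementary instance of it. We have not seen this
principle applied to~\eqref{eq:CS}.

\subsection{Overview}

Section~\ref{sec:proof} states the standard facts we use and proves the bound.
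Section~\ref{sec:algorithm} draws the consequence for computations with finite precision.
Section~\ref{sec:examples} contains two examples.

\section{Bounding algebraic cycles with a single prime}\label{sec:proof}

Sections~\ref{sec:background} and~\ref{sec:obstruction} recall the background and
definitions, which are those of~\cite{CS}. The proof occupies Sections~\ref{sec:permute}
and~\ref{sec:bound}.

\subsection{Cycle classes and good reduction}\label{sec:background}

Let $\fp$ be a prime of $K$, unramified over $\Q$, whose residue field has order $q$ and
characteristic $p$. Let $E$ be the completion of $K$ at $\fp$ and $W$ its ring of
integers. Fix algebraic closures $\Kbar\subset\Ebar$ and an embedding $\Kbar\subset\C$.
A field in a subscript denotes extension of scalars. Linear maps are always extended
\emph{linearly}, and keep their names.

\subsubsection{De~Rham cohomology}
The de~Rham cohomology of a smooth projective variety in characteristic zero satisfies the
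K\"unneth formula. It commutes with extension of the ground field, as does its Hodge
filtration $\mathrm F^\bullet$. A cycle $Z$ of codimension $s$ has a class $\cl(Z)$ in
degree $2s$, with the following properties; see \cite{Groth}, \cite[Chapter~II]{Hart} and
\cite[\S1]{Deligne}.
\begin{itemize}
\item[(D1)] The map $\cl$ is additive, commutes with extension of the ground field, and
  satisfies $\cl(Z\times Z')=\pr_1^*\cl(Z)\cup\pr_2^*\cl(Z')$.
\item[(D2)] The class $\cl(Z)$ lies in $\mathrm F^s$.
\item[(D3)] Over $\C$, the comparison isomorphism with Betti cohomology takes $\cl(Z)$ to
  $(2\pi\sqrt{-1})^s$ times the topological class of $Z$, which is rational.
\end{itemize}

\subsubsection{The action of Frobenius}
Let $Y/K$ be smooth and projective, with a smooth proper model of $Y_E$ over $W$.
Berthelot's isomorphism~\cite[V.2.3.2]{Ber} identifies $\HdR^*(Y/K)_E$ with the rational
crystalline cohomology of the special fiber, functorially and compatibly with cup
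products. The $q$-power Frobenius of the special fiber thus gives an $E$-linear operator
$\Frob$ on $\HdR^*(Y/K)_E$. We use two of its properties.
\begin{itemize}
\item[(C1)] The operator $\Frob$ respects cup products and commutes with pullback along
  morphisms of models.
\item[(C2)] If $Z$ is a cycle of codimension $s$ on $Y$ \emph{defined over $K$}, then
  $\Frob\cl(Z)=q^s\cl(Z)$.
\end{itemize}
Property (C2) is the familiar fact that cycles over the ground field give Tate classes.
Indeed, Berthelot's isomorphism takes $\cl(Z)$ to the class of the specialization of $Z$
(\cite[Theorem~B.3.1]{GM}, see also \cite[\S1]{CCM}), and $\Frob$ multiplies the class of
a codimension $s$ cycle of the special fiber by $q^s$ \cite[Proposition~7.13]{Pet}.

\subsection{The unobstructed Tate classes}\label{sec:obstruction}

From now on, fix a smooth projective variety $X/K$, a smooth proper model $\mathcal X/W$
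of $X_E$, and an integer $r\ge0$. Put
\[
  H=\HdR^{2r}(X/K)_E,\qquad \varphi=q^{-r}\Frob\colon H\to H .
\]
The obstruction map is the projection $\pi\colon H\to H/\mathrm F^rH$.

\begin{definition}[{\cite[\S\S2.3--2.4]{CS}}]\label{def:L}
For $i\ge1$ let $d_i=\deg\Phi_i$ and $T_i=\ker\Phi_i(\varphi)\subset H$. Define
\[
  L_i=\{\,v\in T_i \mid \pi(v)=\pi(\varphi v)=\dots=\pi(\varphi^{d_i-1}v)=0\,\}.
\]
\end{definition}

Only finitely many $T_i$ are non-zero. Let
$A\subset\HdR^{2r}(X/K)_{\Kbar}\subset H_{\Ebar}$ be the $\Q$-span of the classes of the
codimension $r$ subvarieties of $X_{\Kbar}$, so that $\rho^r(X_{\Kbar})=\dim_\Q A$.

\subsection{Frobenius permutes conjugate classes}\label{sec:permute}

\begin{proposition}\label{prop:permute}
Let $\{Z_1,\dots,Z_n\}$ be a finite set of irreducible subvarieties of $X_{\Kbar}$ of
codimension $r$, stable under $\Gal(\Kbar/K)$. Then $\varphi$ permutes the set of their
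classes $z_j=\cl(Z_j)\in H_{\Ebar}$.
\end{proposition}

\begin{proof}
Let $m\ge1$. The variety $X^m$ has the smooth proper model $\mathcal X^m$. By the
K\"unneth formula, the map
$v_1\otimes\dots\otimes v_m\mapsto\pr_1^*v_1\cup\dots\cup\pr_m^*v_m$ embeds
$H^{\otimes m}$ in $\HdR^{2rm}(X^m/K)_E$. By (C1), the operator $q^{-rm}\Frob$ acts on
this subspace as $\varphi^{\otimes m}$.

The cycle $\sum_j Z_j^m$ on $X^m_{\Kbar}$ has codimension $rm$. It is Galois invariant,
hence defined over $K$. Its class is $\sum_j z_j^{\otimes m}$ by (D1), so (C2) gives
\begin{equation}\label{eq:powersums}
  \sum_{j=1}^n(\varphi z_j)^{\otimes m}=\sum_{j=1}^n z_j^{\otimes m}.
\end{equation}

Now project~\eqref{eq:powersums} to the symmetric algebra $S=\Sym(H_{\Ebar})$, a
polynomial ring over a field of characteristic zero. In $S$, the lists $(\varphi z_j)_j$
and $(z_j)_j$ have the same $m$-th power sum for every $m\ge1$. By Newton's identities
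they have the same elementary symmetric functions, that is,
\[
  \prod_{j=1}^n(t-\varphi z_j)=\prod_{j=1}^n(t-z_j)\qquad\text{in }S[t].
\]
Since $S$ is a domain containing $H_{\Ebar}$, comparing roots gives
$\{\varphi z_1,\dots,\varphi z_n\}=\{z_1,\dots,z_n\}$.
\end{proof}

\subsection{Deducing the bound}\label{sec:bound}

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective variety over a number field $K$, with good reduction at an
unramified prime $\fp$. For every $r\ge0$, the spaces $L_i$ of Definition~\ref{def:L}
satisfy
\[
  \rho^r(X_{\Kbar})
  \;\le\;\sum_i d_i\left\lfloor\frac{\dim_E L_i}{d_i}\right\rfloor
  \;\le\;\sum_i\dim_E L_i .
\]
\end{theorem}

\begin{proof}
By (D3), the space $A$ lies in a $\Q$-structure of $\HdR^{2r}(X/K)_\C$. Hence
$\Q$-linearly independent elements of $A$ are independent over $\C$. They are then
independent over $\Kbar$ in $\HdR^{2r}(X/K)_{\Kbar}$, and remain so after extending
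scalars to $\Ebar$. In other words,
\begin{equation}\label{eq:injective}
  A\otimes_\Q\Ebar\longrightarrow H_{\Ebar}\quad\text{is injective.}
\end{equation}

In particular, $A$ is spanned by the classes of finitely many subvarieties. Add their
Galois conjugates and apply Proposition~\ref{prop:permute}: the operator $\varphi$
permutes a finite spanning set of $A$. So $\varphi(A)=A$, and $\varphi^u=1$ on $A$ for
some $u\ge1$. The factorization $t^u-1=\prod_{i\mid u}\Phi_i$ into distinct irreducible
polynomials over $\Q$ gives
\[
  A=\bigoplus_{i\mid u}A_i,\qquad A_i=\{v\in A\mid\Phi_i(\varphi)v=0\}.
\]

Let $v\in A_i$. Every $\varphi^jv$ lies in $A$, so $\pi(\varphi^jv)=0$ by (D2). Thus $v$
satisfies the linear equations defining $L_i$, and $A_i\subset(L_i)_{\Ebar}$.
By~\eqref{eq:injective} we get $\dim_\Q A_i\le\dim_E L_i$. Moreover, $d_i$ divides
$\dim_\Q A_i$, because $A_i$ is a vector space over the field $\Q[t]/(\Phi_i)$. Summing
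over $i$ proves the theorem.
\end{proof}

\begin{remark}\label{rem:others}
The theorem contains the other two bounds of~\cite[\S2]{CS}. Put
$\widetilde T=\bigoplus_iT_i$. Since $\bigoplus_iL_i\subset\ker\pi|_{\widetilde T}$, we
have $\rho^r(X_{\Kbar})\le\dim\ker\pi|_{\widetilde T}$, which is
\cite[Proposition~2.15]{CS}. Suppose next that $d_i$ divides $\dim T_i$ for each $i$, as
it does under the full Tate conjecture. If $\pi(T_i)\ne0$, then $\dim L_i<\dim T_i$, so
the $i$-th rounded term is at most $\dim T_i-d_i$. This gives \cite[Corollary~2.20]{CS}.
\end{remark}

\section{Consequence for the algorithm}\label{sec:algorithm}

Let $\gamma_i$ be the multiplicity of $\Phi_i$ in the characteristic polynomial of
$\varphi$. This polynomial has rational coefficients~\cite{KM}, so
$\dim T_i\le\gamma_id_i$. Algorithm~4.1 of~\cite{CS} returns $\sum_i(\gamma_id_i-b_i)$,
where $b_i$ is a lower bound for the rank of
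\[
  \pi_i=(\pi,\pi\varphi,\dots,\pi\varphi^{d_i-1})\colon
  T_i\longrightarrow(H/\mathrm F^rH)^{d_i}
\]
obtained from a $p$-adic approximation of $\varphi$. Interpreting this output requires no
conjecture.

\begin{corollary}
If $0\le b_i\le\operatorname{rk}\pi_i$ for all $i$, then
$\rho^r(X_{\Kbar})\le\sum_i(\gamma_id_i-b_i)$.
\end{corollary}

\begin{proof}
We have $\dim L_i=\dim T_i-\operatorname{rk}\pi_i\le\gamma_id_i-b_i$. Apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
One can certify a bound without approximating $T_i$ or knowing its dimension. The space
$L_i$ is the kernel of the map
$(\Phi_i(\varphi),\pi,\pi\varphi,\dots,\pi\varphi^{d_i-1})$, defined on all of $H$. If a
$c\times c$ minor of its matrix is non-zero to the precision at which that minor is known,
then $\dim L_i\le\dim H-c$. At high enough precision a non-zero minor of maximal size is
detected, and this bound is an equality.
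\end{remark}

\section{Examples}\label{sec:examples}

The first example shows Proposition~\ref{prop:permute} in its smallest non-trivial case.
The second applies Theorem~\ref{thm:main} to data from~\cite{CS}, which we have not
recomputed.

\begin{example}
Let $a$ be a non-square integer, let $p\nmid2a$, and consider the quadric surface
$X/\Q\colon x^2-ay^2=zw$. The lines $\{z=0,\ x=\pm\sqrt a\,y\}$ are conjugate and lie in
different rulings, so their classes $\ell_+,\ell_-$ form a basis of $H_{\Ebar}$. The case
$m=1$ of~\eqref{eq:powersums} says that $\varphi$ fixes $\ell_++\ell_-$. The case $m=2$
then shows that it fixes
\[
  (\ell_+-\ell_-)^2=2(\ell_+^2+\ell_-^2)-(\ell_++\ell_-)^2\in\Sym^2(H_{\Ebar}).
\]
Hence $\varphi(\ell_+-\ell_-)=\pm(\ell_+-\ell_-)$, and $\varphi$ either fixes or exchanges
the two classes. Both cases occur. The reduction has $(p+1)^2$ points if $a$ is a square
modulo $p$ and $p^2+1$ points otherwise, so the trace of $\varphi$ is $2$ or $0$
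accordingly.
\end{example}

\begin{example}
Consider the quintic surface
\[
  X/\Q\colon 3x^4z+9xy^4+9y^2z^3+z^5+5w^5=0
\]
at $p=23$. According to the computation in~\cite[Example~5.11]{CS}, the non-zero spaces
$T_i$ are $T_1,T_2,T_4$, of dimensions $2,1,2$, and $\pi$ vanishes on none of them. So
$L_1,L_2,L_4$ have dimensions at most $1,0,1$. Since $d_4=2$, Theorem~\ref{thm:main} gives
$\rho^1(X_{\overline\Q})\le1+0+0$. The deduction that $X$ has geometric Picard number one
from this prime therefore does not depend on the Tate conjecture for the reduction.
\end{example}

\end{document}
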